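# Real components of arbitrary algebraic groups and of their homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timashev gave a lattice formula for $\pi_0G(\mathbb R)$ when $G$ is a connected real algebraic group. We remove the connectedness hypothesis and determine $\pi_0G(\mathbb R)$, with its group law and representatives, for every real algebraic group. We then give a lattice description of $\pi_0X(\mathbb R)$ for every homogeneous space $X$, with no restriction on the stabilizer. Finally, we extend Matsumoto's bound to homogeneous spaces. For a connected linear group of rank $r$, the number of real components is at most $\min(2^c,4^r)$, where $c$ is the cohomogeneity of a maximal compact subgroup on $X(\mathbb R)$. The first bound is attained, and the base $4$ in the second is optimal.

## 1. Introduction

### 1.1. Previous results

Let $G$ be a connected linear algebraic group over $\mathbb R$. Matsumoto [Ma] proved that a maximal split torus meets every component of $G(\mathbb R)$. In particular $|\pi_0G(\mathbb R)|\le 2^{\operatorname{rk}_{\mathbb R}G}$. After a cohomological description by Borovoi and Timashev [BoT], Timashev [T1, Thm. 6] proved the formula

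$$\pi_0G(\mathbb R)\simeq \mathsf X^\vee_{\rm s}/(2\widetilde{\mathsf X}^\vee_{\rm s}+\mathsf Q^\vee_{\rm s}).\tag{1}$$

Here $\mathsf X^\vee$ and $\mathsf Q^\vee$ are the cocharacter and coroot lattices of a maximally split maximal torus. The subscript denotes intersection with the split part, and the tilde denotes projection onto it. Borovoi and Gabber [BG] gave a short proof. The strongest result I know is Timashev's extension [T2] of (1) to all **connected** algebraic groups, linear or not.

For homogeneous spaces, Borovoi and Evenor [BE] compute $\pi_0(G/H)(\mathbb R)$ for $G$ simple and $H$ semisimple, both simply connected. Cupit-Foutou and Timashev [CT] describe the real orbits on symmetric spaces. For linear groups there are also algorithms that find a real point of a homogeneous space [Bo2] and compute Galois cohomology [BdG], hence the $G(\mathbb R)$-orbits.

### 1.2. New results

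From now on $G$ is any algebraic group over $\mathbb R$, and $\sigma$ is complex conjugation. Put $\widehat G=G(\mathbb C)\rtimes\langle\sigma\rangle$. Fix a maximal compact subgroup $\widehat U\ni\sigma$ of $\widehat G$, and set

$$U=\widehat U\cap G(\mathbb C),\qquad K=(U^\sigma)^\circ,\qquad e(y)=\exp(2\pi y).$$

Gothic letters denote Lie algebras, and $\mathfrak u=\mathfrak k\oplus\mathfrak u^-$ is the decomposition into eigenspaces of $\sigma$.

Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak u^-$ and a maximal torus $T\subset U$ with $\mathfrak t\supset\mathfrak a$. Choose a Weyl chamber $C\subset\mathfrak t$ whose closure contains a restricted Weyl chamber of $\mathfrak a$. We call such a pair $(\mathfrak t,C)$ *adapted*. Let $\Lambda=\ker(e|_{\mathfrak t})$, let $Q\subset\Lambda$ be the coroot lattice, and put

$$R=(1-\sigma)\Lambda+(Q\cap\mathfrak a).$$

Let $F=\pi_0G(\mathbb C)=\pi_0U$. In each component $f\in F$ choose $n_f\in U$ preserving $(\mathfrak t,C)$, with $n_1=1$. These elements are unique modulo $T$, so $F$ acts on $\mathfrak t$. Put

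$$F_1=\{f\in F:\ \sigma(f)=f,\text{ and } f \text{ commutes with }\sigma\text{ on }\mathfrak t\}.$$

For $f,g\in F_1$ there are $b_f,\gamma_{f,g}\in\mathfrak t$ such that

$$\sigma(n_f)=e(b_f)\,n_f,\qquad n_fn_g=e(\gamma_{f,g})\,n_{fg}.$$

**Theorem A.** *For every algebraic group $G$ over $\mathbb R$, the group $\pi_0G(\mathbb R)$ is isomorphic to*

$$\mathcal E=\{(\nu+R,\,f):\ f\in F_1,\ \nu\in\mathfrak a\cap(b_f+\Lambda)\},$$

*with multiplication*

$$(\nu,f)(\nu',g)=\bigl(\nu+f\nu'+(1-\sigma)\gamma_{f,g},\ fg\bigr).$$

*The component corresponding to $(\nu,f)$ contains $e(\nu/2)\,n_f$. In particular, a component $f$ of $G(\mathbb C)$ has a real point if and only if $f\in F_1$ and $b_f\in\mathfrak a+\Lambda$.*

For connected $G$ this reads $\pi_0G(\mathbb R)\simeq(\Lambda\cap\mathfrak a)/R$, which is the formula of [T2]. If $G$ is also linear, then $\Lambda=i\mathsf X^\vee$ and $Q=i\mathsf Q^\vee$, and we recover (1) with the representatives given in [T1].

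A *homogeneous space* is a $G$-variety $X$ over $\mathbb R$ such that $G(\mathbb C)$ is transitive on $X(\mathbb C)$. **Theorem B**, stated in §4, computes $\pi_0X(\mathbb R)$ for every homogeneous space as a set of orbits of explicit affine transformations on lattice points. It also gives a point in each component. The group may be non-linear, the stabilizer may be disconnected or non-reductive, and no real point has to be known in advance.

The last theorem gives bounds. Let $G$ be connected and let $G_{\rm aff}$ be its largest connected affine subgroup. For a homogeneous space $X$ with a real point, define:

- $r$, the dimension of a maximal torus of $G_{\rm aff}$;
- $q$, the codimension of the $G_{\rm aff}$-orbits in $X$ (so $q=0$ if $G$ is linear);
- $c$, the least codimension of a $K$-orbit in $X(\mathbb R)$.

**Theorem C.** *Let $X$ be a homogeneous space of a connected algebraic group, with $X(\mathbb R)\ne\emptyset$.*

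1. *$|\pi_0X(\mathbb R)|\le 2^{c+q}\le 2^{\dim X}$. If $|\pi_0X(\mathbb R)|=2^{\dim X}$, then $X$ is a semiabelian variety.*
2. *$|\pi_0X(\mathbb R)|\le 2^q4^r$. If the stabilizers in $G(\mathbb C)$ are connected, then $|\pi_0X(\mathbb R)|\le 2^{q+r}$.*
3. *The bounds $2^{c+q}$ and $2^{q+r}$ are attained for all values of their parameters. For all $q,r$ there is an $X$ with at least $2^q\binom{2r+1}{r}\ge 2^q4^r/\sqrt{r+1}$ real components.*

For a reductive group $X=G_0$, acted on by $G_0\times G_0$, the Cartan decomposition gives $c=\operatorname{rk}_{\mathbb R}G_0$. So part 1 contains Matsumoto's bound. It also contains the classical bound $2^{\dim X}$ for abelian varieties. I do not determine the exact maximum in part 2 for disconnected stabilizers: a factor of at most $\sqrt{r+1}$ remains.

The use of the universal cover comes from [BoT, T1], and the computation of the kernel in Theorem A follows the idea of [BG]. Theorem B adapts the reduction to a compact torus and its affine Weyl group from [Bo1, BoT]. Theorem C uses different tools: Perelman's bound on extremal points of Alexandrov spaces, and a count of involutions in rational matrix groups.

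## 2. Reduction to compact groups

We use the basic theory of compact Lie groups and the following classical facts.

**(F1)** [Ho, Thm. XV.3.1] Let $\mathcal G$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one, and the maximal ones are conjugate. For a maximal compact subgroup $\mathcal U$, there are a real representation $E$ of $\mathcal U$ and a map $\phi:E\to\mathcal G^\circ$ with $\phi(0)=1$ and $\phi(u\xi)=u\phi(\xi)u^{-1}$, such that $(\xi,u)\mapsto\phi(\xi)u$ is a diffeomorphism $E\times\mathcal U\to\mathcal G$.

**(F2)** [He, Thm. VII.8.2] An involution of a simply connected compact Lie group has a connected fixed group. The same then holds for the universal cover of any connected compact Lie group, since that cover is the product of such a group and a vector group. In this cover, the preimage of a maximal torus is the quotient of its Lie algebra by the coroot lattice.

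**(F3)** [He, Lemma V.6.3, Thm. VII.2.12] The group $K$ is transitive on pairs consisting of a maximal abelian subspace of $\mathfrak u^-$ and a restricted Weyl chamber in it.

By (F1) applied to $\widehat G$, we have $G(\mathbb C)\cong E\times U$ and $G(\mathbb R)\cong E^\sigma\times U^\sigma$. Hence

$$\pi_0G(\mathbb R)=U^\sigma/K,\tag{2}$$

and $K$ is a maximal compact subgroup of $G(\mathbb R)^\circ$.

Now let $X$ be a homogeneous space. The group $\widehat G$ acts on $X(\mathbb C)$. By (F1) we can choose $x\in X(\mathbb C)$, with stabilizer $\widehat H\subset\widehat G$, so that $\widehat L=\widehat H\cap\widehat U$ is maximal compact in $\widehat H$. Since $\widehat L$ meets every component of $\widehat H$, the subgroup $L=\widehat L\cap U$ has index $2$ in $\widehat L$. Put

$$M=\widehat Ux=Ux.$$

**Lemma 1.** *The inclusion $M^\sigma\subset X(\mathbb R)$ is a bijection on components. The components of $M^\sigma$ are its $K$-orbits.*

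*Proof.* Put $W=\widehat G/\widehat L$. By (F1), $W\cong E\times M$ compatibly with $\sigma$, so $W^\sigma\cong E^\sigma\times M^\sigma$.

The projection $W\to X(\mathbb C)$ is a $\sigma$-equivariant submersion. It therefore restricts to a submersion $W^\sigma\to X(\mathbb R)$. The fibre over a real point $gx$ is the fixed set of the involution $g^{-1}\sigma g\in\widehat H$ on $\widehat H/\widehat L$. By (F1) for $\widehat H$, this involution is conjugate into $\widehat L$, and its fixed set is diffeomorphic to a vector space. Thus $W^\sigma\to X(\mathbb R)$ is open and surjective with connected fibres. This proves the first assertion.

For $y\in M^\sigma$, the surjection $\mathfrak u\to T_yM$ is $\sigma$-equivariant, so it maps $\mathfrak k$ onto $T_y(M^\sigma)$. Hence the $K$-orbits in $M^\sigma$ are open. They are also connected. ∎

The last argument also shows that the components of $X(\mathbb R)$ are its $G(\mathbb R)^\circ$-orbits.

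The next lemma is classical (Gantmacher, de Siebenthal). We include the short proof.

**Lemma 2.** *Let $J\subset U$ be a closed connected subgroup, $\tau\in\widehat U$ an involution normalizing $J$, and $S$ a maximal torus of $J^\tau$.*

1. *The centralizer $T_J=Z_J(S)$ is a maximal torus of $J$. We have $\mathfrak t_J^\tau=\mathfrak s$, and $\mathfrak s$ meets an open Weyl chamber of $\mathfrak t_J$.*
2. *If $\tau'\in J\tau$ is an involution and $S'$ is a maximal torus of $J^{\tau'}$, then some element of $J$ conjugates $S'$ to $S$ and $S'\tau'$ to $S\tau$.*

*Proof.* (1) The centralizer of $\mathfrak s$ in $\mathfrak j$ decomposes under $\tau$ as $\mathfrak z=\mathfrak s\oplus\mathfrak z^-$. So $[\mathfrak z,\mathfrak z]=[\mathfrak z^-,\mathfrak z^-]\subset\mathfrak s$ is central in $\mathfrak z$. Since $\mathfrak z$ is reductive, it is abelian. Centralizers of tori in $J$ are connected, so $T_J$ is a maximal torus, and no root vanishes on $\mathfrak s$.

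(2) After a conjugation, $Z_J(S')=T_J$, and $\mathfrak s$ and $\mathfrak s'$ meet the same chamber. Both $\tau$ and $\tau'$ preserve this chamber, so $\tau'\in T_J\tau$ and $S'=S$. Write $\tau'=e(y_++y_-)\tau$ with $y_\pm\in\mathfrak t_J$ and $\tau y_\pm=\pm y_\pm$. Conjugation by $e(-y_-/2)$ takes $\tau'$ to $e(y_+)\tau\in S\tau$. ∎

## 3. Proof of Theorem A

Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak k$. The centralizer of $\mathfrak a$ in $\mathfrak u$ is $\mathfrak m\oplus\mathfrak a$. Hence $\mathfrak t=\mathfrak t^+\oplus\mathfrak a$, where $\mathfrak t^+$ is a Cartan subalgebra of $\mathfrak m$. In particular, $\mathfrak t$ is $\sigma$-stable.

**Step 1. The group $K$ is transitive on adapted pairs.** The restricted chamber in $\overline C$ determines the signs on $C$ of the roots that do not vanish on $\mathfrak a$. The remaining roots are those of $\mathfrak m$. So an adapted pair is determined by $\mathfrak a$, a restricted chamber, a Cartan subalgebra of $\mathfrak m$, and a Weyl chamber of that subalgebra. By (F3), $K$ is transitive on the first two data. The connected subgroup of $K$ with Lie algebra $\mathfrak m$ fixes these and is transitive on the last two.

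Let $N\subset U$ be the stabilizer of $(\mathfrak t,C)$, so that $N=\bigsqcup_{f\in F}Tn_f$. Put $N'=N\cap U^\sigma$. The group $U^\sigma$ permutes the adapted pairs, so $U^\sigma=KN'$. Since $N\cap U^\circ=T$, formula (2) gives

$$\pi_0G(\mathbb R)\simeq N'/(T\cap K).\tag{3}$$

**Step 2. The group $N'$.** If $e(y)n_f\in N'$, then $f\in F_1$. Conversely, let $f\in F_1$. Then $\sigma(n_f)$ lies in the component $f$ and acts on $\mathfrak t$ as $\sigma f\sigma=f$. So it lies in $Tn_f$, which justifies the definition of $b_f$. The element $e(y)n_f$ is $\sigma$-fixed exactly when

$$y-\sigma y\in b_f+\Lambda.$$

We can therefore define

$$\psi:N'\to\mathcal E,\qquad e(y)n_f\mapsto(y-\sigma y+R,\ f).$$

This map is well defined because $(1-\sigma)\Lambda\subset R$. It is surjective because it sends $e(\nu/2)n_f$ to $(\nu,f)$. We have

$$e(y)n_f\cdot e(y')n_g=e(y+fy'+\gamma_{f,g})\,n_{fg},$$

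and $F_1$ commutes with $1-\sigma$ and preserves $R$. Hence $\psi$ respects the stated multiplication. In particular, $\mathcal E$ is a group.

**Step 3. The kernel of $\psi$.** By the definition of $R$, the kernel consists of the elements of $T$ that can be written as $e(y)$ with $y-\sigma y\in Q$. These are exactly the elements of $T$ with a $\sigma$-fixed lift in $\mathfrak t/Q$, that is, in the universal cover of $U^\circ$. By (F2), the fixed group in that cover is connected, so its image is $K$. Thus $\ker\psi=T\cap K$, and (3) completes the proof. ∎

**Examples.** Each of the three new ingredients $F_1$, $b_f$ and $\gamma_{f,g}$ is needed. In all three examples $F=\{1,f\}$.

- Let $U=O(4)$, with $\sigma$ the conjugation by an orthogonal complex structure. Then $\sigma$ is trivial on exactly one simple factor of $\mathfrak{so}_4$, while $f$ swaps the factors. So $f\notin F_1$, although $\sigma(f)=f$.
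- Let $U=O(2)$, with $\sigma$ the conjugation by a quarter turn. Then $f\in F_1$, but $\mathfrak a=0$ and $e(b_f)=-1$. So $f$ has no real point.
- Let $G=(\mathbb G_m\times\mathbb Z/4)/\langle(-1,2)\rangle$. Then $\Lambda=\mathbb Z$ and $R=2\mathbb Z$, and we may take $b_f=0$ and $\gamma_{f,f}=1/2$. So $\pi_0G(\mathbb R)\simeq\mathbb Z/4$ is a non-split extension of $F$ by $\pi_0G^\circ(\mathbb R)$.

## 4. The formula for homogeneous spaces

The real locus of a homogeneous space is the disjoint union of the real loci of its $\sigma$-stable $G^\circ$-orbits. So we lose nothing by assuming from now on that **$G$ is connected**. Then $U$ is connected.

### 4.1. Statement

Let $\widetilde U\to U$ be the universal cover, with kernel $\Pi=\pi_1G(\mathbb C)$ and scaled exponential map $\tilde e$. If $e(\mu)=1$, put $[\mu]=\tilde e(\mu)\in\Pi$. This is the usual identification of $\Pi$ with a cocharacter lattice modulo coroots. We write $\Pi$ additively, except in products formed in $\widetilde U$.

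Fix a $\widehat U$-invariant inner product on $\mathfrak u$ and a maximal torus $S\subset K$. For $\lambda\in\mathfrak s$ and $p\in\Pi$, put

$$\zeta(\lambda,p)=\tilde e(\lambda/2)\,p^{-1}\sigma\ \in\ \widetilde U\rtimes\langle\sigma\rangle .$$

A *standard pair* $(J,\tau)$ consists of a closed subgroup $J\subset U$ and an involution $\tau=e(\lambda_0/2)\sigma$, with $\lambda_0\in\mathfrak s$, such that $\tau$ normalizes $J$ and $S_J=(S\cap J)^\circ$ is a maximal torus of $J^\tau$. For example, $(U,\sigma)$ is standard, with $\lambda_0=0$.

For a standard pair, let $\widetilde J\subset\widetilde U$ be the full preimage of $J$. Put $T_J=Z_{J^\circ}(S_J)$ and $\Lambda_J=\ker(e|_{\mathfrak t_J})$, and define

$$\mathcal Z(J,\tau)=\{(\lambda,p)\in(\lambda_0+\Lambda_J^\tau)\times\Pi:\ [\lambda]=p+\sigma p\}.$$

Let $\mathcal A(J,\tau)$ be the group generated by the following transformations of $(\lambda_0+\mathfrak s_J)\times\Pi$.

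**(a) Translations** by $(\mu+\tau\mu,\ [\mu]+p'-\sigma p')$, where $\mu\in\Lambda_J$ and $p'\in\Pi$.

**(b) Reflections**
$$(\lambda,p)\mapsto\bigl(\lambda-(\beta(\lambda-\lambda_0)-k)\beta^\vee,\ p\bigr).$$
Here $k\in\{0,1\}$, and $\beta$ is a nonzero weight of $S_J$ in the $(-1)^k$-eigenspace of $\tau$ on $\mathfrak j\otimes\mathbb C$, with $\tau$ extended $\mathbb C$-linearly. Weights are normalized so that $e(y)$ acts by $\exp(2\pi i\beta(y))$, and $\beta^\vee=2\beta/(\beta,\beta)$.

**(c) One map for each $\tau$-fixed component $f\ne1$ of $J$.** By Lemma 2(2), $f$ contains an element normalizing $S_J\tau$. Choose a lift $m_f\in\widetilde J$ of it, and write $m_f\zeta(\lambda_0,0)m_f^{-1}=\zeta(\lambda_f,p_f)$ with $\lambda_f\in\lambda_0+\mathfrak s_J$. The map is
$$(\lambda,p)\mapsto\bigl(\lambda_f+\operatorname{Ad}(m_f)(\lambda-\lambda_0),\ p+p_f\bigr).$$

Proposition 3 below shows that these maps preserve $\mathcal Z(J,\tau)$. This set is finite modulo the translations (a). Indeed, if $(\mu,p)$ is the difference of two of its elements, then $2(\mu,p)=(\mu+\tau\mu,[\mu]+p-\sigma p)$. Put

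$$\Omega=\mathcal A(U,\sigma)\cdot(0,0).$$

Now take $X$, $x$, $\widehat L$ and $L$ as in §2. The finite group $\pi_0L$ acts by conjugation on those components of $\widehat L\setminus L$ that contain an involution. Choose one component from each orbit, and an involution $\tau_i'$ in it.

Extend a maximal torus of $L^{\tau_i'}$ to a maximal torus of $U^{\tau_i'}$ and apply Lemma 2(2) with $J=U$. This gives $u_i\in U$ such that

$$(L_i,\tau_i)=(u_iLu_i^{-1},\ u_i\tau_i'u_i^{-1})$$

is standard. Put $x_i=u_ix$. If the stabilizer is connected, there is at most one index $i$.

**Theorem B.** *There is a bijection*

$$\pi_0X(\mathbb R)\ \simeq\ \bigsqcup_i\ \bigl(\mathcal Z(L_i,\tau_i)\cap\Omega\bigr)\big/\mathcal A(L_i,\tau_i).$$

*The component corresponding to $(\lambda,p)$ in the $i$-th term contains $n^{-1}x_i$, where $n\in\widetilde U$ is any element with $n\sigma n^{-1}=\zeta(\lambda,p)$.*

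To find such an $n$, reach $(\lambda,p)$ from $(0,0)$ by the generators of $\mathcal A(U,\sigma)$, and multiply the elements that realize them in the proof below.

### 4.2. Proof

**Proposition 3.** *For a standard pair $(J,\tau)$, the map $\zeta$ induces a bijection from $\mathcal Z(J,\tau)/\mathcal A(J,\tau)$ onto the set of $\widetilde J$-conjugacy classes of involutions in $\widetilde U\sigma$ that meet the preimage of $J^\circ\tau$.*

*Proof.* Let $D=\zeta((\lambda_0+\mathfrak s_J)\times\Pi)$. This is the full preimage of $S_J\tau$. Since

$$\zeta(\lambda,p)^2=\tilde e(\lambda)\,p^{-1}\sigma(p)^{-1},$$

an element $\zeta(\lambda,p)$ of $D$ is an involution exactly when $(\lambda,p)\in\mathcal Z(J,\tau)$. Two pairs have the same image under $\zeta$ exactly when they differ by $(2\mu,[\mu])$ with $\mu\in\Lambda_J^\tau$. This is a translation of type (a).

Every $d\in D$ acts on $\mathfrak t_J$ as $\tau$ does. By Lemma 2(1), $\mathfrak s_J$ is therefore a Cartan subalgebra of the fixed algebra $\mathfrak j^d$.

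*The generators are realized by conjugation.* For (a), take $g=\tilde e(-\mu/2)\,p'^{-1}$. For $d\in D$ we get

$$gdg^{-1}=\tilde e\bigl((\tau\mu-\mu)/2\bigr)\,p'^{-1}\sigma(p')\,d=\tilde e\bigl((\mu+\tau\mu)/2\bigr)\,[\mu]^{-1}p'^{-1}\sigma(p')\,d,$$

as required.

For (b), choose $\lambda_1\in\lambda_0+\mathfrak s_J$ with $\beta(\lambda_1-\lambda_0)=k$, and put $d=\zeta(\lambda_1,0)$. Then $d$ acts on the relevant weight vector by $\exp(\pi ik)(-1)^k=1$. So $\beta$ is a root of $(\mathfrak j^d,\mathfrak s_J)$. Its Weyl reflection $s_\beta$ is induced by an element of $\tilde e(\mathfrak j^d)$, and this element commutes with $d$. It therefore conjugates $\zeta(\lambda,p)$ to $\zeta(\lambda_1+s_\beta(\lambda-\lambda_1),p)$, which is (b).

The map (c) is realized by $m_f$.

It follows that $\mathcal A(J,\tau)$ preserves $\mathcal Z(J,\tau)$ and that the map in the proposition is well defined. It is surjective by Lemma 2(2), applied to $J^\circ$.

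*Injectivity.* Suppose that $d'=gdg^{-1}$, with $d,d'\in D$ and $g\in\widetilde J$. Both $\mathfrak s_J$ and $\operatorname{Ad}(g)\mathfrak s_J$ are Cartan subalgebras of $\mathfrak j^{d'}$. After multiplying $g$ on the left by an element of $\tilde e(\mathfrak j^{d'})$, we may assume that $g$ normalizes $\mathfrak s_J$. It then normalizes $D$.

The group $\tilde e(\mathfrak s_J)$ centralizes $D$. So it suffices to show that the normalizer of $D$ in $\widetilde J$ is generated by this group and the elements realizing (a), (b) and (c).

Let $g$ lie in this normalizer. Its image in $\pi_0J$ is fixed by $\tau$. Using the elements $m_f$, we may assume that $g$ lies over $J^\circ$. The reflections $s_\beta$ preserve the arrangement of hyperplanes $\ker\beta$ in $\mathfrak s_J$, so they generate a group that is transitive on its chambers. Using (b), we may therefore assume that $g$ preserves one of these chambers. That chamber lies in an open Weyl chamber of $\mathfrak t_J$, so $g$ lies over $T_J$.

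Modulo $\Pi$ we now have $g=\tilde e(y)$ with $y\in\mathfrak t_J$. Since $g$ normalizes $D$, there is $\mu\in\Lambda_J$ with $y-\tau y+\mu\in\mathfrak s_J$. Adding $y+\tau y\in\mathfrak s_J$ gives $y\in-\mu/2+\mathfrak s_J$. Thus, modulo $\tilde e(\mathfrak s_J)$, the element $g$ is one of those realizing (a). ∎

*Proof of Theorem B.* Let $\mathcal C$ be the $\widetilde U$-conjugacy class of $\sigma$. We describe in two ways the $\widetilde U$-orbits on

$$\{(d,y)\in\mathcal C\times M:\ dy=y\}.$$

First normalize $d=\sigma$. Its centralizer $\widetilde U^\sigma$ has image $K$, by (F2). So the orbits correspond to the $K$-orbits on $M^\sigma$, and hence to $\pi_0X(\mathbb R)$ by Lemma 1. Normalizing $y=x$ instead, we obtain

$$\pi_0X(\mathbb R)\simeq\{d\in\mathcal C:\ d\text{ lies over }\widehat L\}\big/\widetilde L.\tag{4}$$

Under this bijection, $g\sigma g^{-1}$ corresponds to the component of $g^{-1}x$.

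Sort the classes in (4) according to the $\pi_0L$-orbit of the component of $\widehat L$ over which they lie. Conjugate the $i$-th part by a lift of $u_i$. By Proposition 3, this part is the set of $\mathcal A(L_i,\tau_i)$-orbits of those $(\lambda,p)\in\mathcal Z(L_i,\tau_i)$ with $\zeta(\lambda,p)\in\mathcal C$. Finally, $\mathcal Z(L_i,\tau_i)\subset\mathcal Z(U,\sigma)$, and Proposition 3 for $(U,\sigma)$ shows that $\zeta(\lambda,p)\in\mathcal C$ if and only if $(\lambda,p)\in\Omega$. ∎

**Example.** Let $G=\mathrm{PGL}_2$, so that $U=SO(3)$ and $\Pi=\mathbb Z/2$. Then $\mathcal Z(U,\sigma)=2\mathbb Z\times\mathbb Z/2$. The generators include $(\lambda,p)\mapsto(\lambda+2,p+1)$ and $(\lambda,p)\mapsto(2-\lambda,p)$, so $\Omega$ is the whole set.

For $X=G$ we get the two points $(0,0)$ and $(0,1)$, with no identifications. For $X=G/SO_2$ we get all of $\Omega$ modulo the translations. This leaves two orbits, which are the two sheets of a hyperboloid.

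## 5. The cohomogeneity bound for linear groups

We use the following results.

**(F4)** [BBI, Ch. 10] Let a compact group act isometrically on a closed connected Riemannian manifold of nonnegative sectional curvature. The orbit space is an Alexandrov space of nonnegative curvature. Its dimension is the least codimension of an orbit.

**(F5)** (Perelman, following an argument of Danzer and Grünbaum; see [Le, §1.1] for a proof.) A point of an Alexandrov space is *extremal* if its space of directions has diameter at most $\pi/2$. An $n$-dimensional Alexandrov space of nonnegative curvature has at most $2^n$ extremal points.

**(F6)** [Mo] If a connected Lie group acts transitively on a compact manifold, and the stabilizers have finitely many components, then its maximal compact subgroups act transitively.

**(F7)** [BT, Prop. 3.1] In a connected reductive $\mathbb R$-group, the normalizer of a nontrivial unipotent $\mathbb R$-subgroup lies in a proper parabolic $\mathbb R$-subgroup.

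Write $X=G/H$, where $H$ is the stabilizer of a real point. We begin with three observations, which hold for every connected $G$.

**(O1)** If some compact connected subgroup of $G(\mathbb R)$ has an orbit of codimension $k$ in $X(\mathbb R)$, then $c\le k$. This holds because the subgroup is conjugate into $K$.

**(O2)** Let $Y\subset X(\mathbb C)$ be a nonempty $K$-stable totally real submanifold of real dimension $\dim X$, for instance a component of $X(\mathbb R)$. Then the least codimension of a $K$-orbit in $Y$ is $c$.

Indeed, for $y\in Y$, the dimension of $Ky$ is the complex rank of $\mathfrak k\otimes\mathbb C\to T_yX(\mathbb C)$. This rank is maximal on a nonempty Zariski open subset of $X(\mathbb C)$. That subset meets both $Y$ and $X(\mathbb R)$, because both are Zariski dense.

**(O3)** Let $X\to B$ be an equivariant map of homogeneous spaces, with fibres $X_b$. Since real components are $G(\mathbb R)^\circ$-orbits,

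$$|\pi_0X(\mathbb R)|\le\sum_b|\pi_0X_b(\mathbb R)|,$$

where $b$ runs over representatives of the components of $B(\mathbb R)$. If $B$ is complete, then $K$ is transitive on each of these components, by (F6). By (O2), the group $K_b^\circ$ then has an orbit of codimension $c$ in every nonempty $X_b(\mathbb R)$.

**Proposition 4.** *If $G$ is connected and linear, then $|\pi_0X(\mathbb R)|\le2^c$.*

*Proof.* We use induction on $\dim G$.

*Case 1: $G$ and $H^\circ$ are reductive.* Then $\mathfrak u$ and $\mathfrak l$ are real forms of the Lie algebras of $G(\mathbb C)$ and of the stabilizer of $x$. So $M$ is totally real of dimension $\dim X$. By (O2), the least codimension of a $K$-orbit in $M$ is $c$.

Give $M=\widehat U/\widehat L$ the metric induced by a bi-invariant metric on $\widehat U$. It has nonnegative sectional curvature, and $M$ is connected. By (F4),

$$\mathcal O=M/(K\times\langle\sigma\rangle)$$

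is a $c$-dimensional Alexandrov space of nonnegative curvature. By Lemma 1, the components of $X(\mathbb R)$ correspond bijectively to the points in the image of $M^\sigma$ in $\mathcal O$. If $c=0$, then $\mathcal O$ is a point and we are done. Otherwise, by (F5), it suffices to show that each of these points is extremal.

Let $y\in M^\sigma$ have image $o$, and let $z,z'\in\mathcal O$. Choose shortest geodesics from $y$ to the orbits $z$ and $z'$. They end at $\exp_yv$ and $\exp_yv'$, where $|v|=d(o,z)$ and $|v'|=d(o,z')$.

These geodesics realize distances between orbits, so $v$ and $v'$ are orthogonal to $T_y(Ky)$. By Lemma 1, $T_y(Ky)$ is the whole $+1$-eigenspace of $\sigma$ on $T_yM$. Hence $\sigma v'=-v'$, and $\exp_y(-v')$ also lies over $z'$. We may therefore assume that $(v,v')\ge0$. Toponogov's hinge comparison now gives

$$d(z,z')^2\le|v-v'|^2\le d(o,z)^2+d(o,z')^2 .$$

So all comparison angles at $o$ are at most $\pi/2$. Angles are limits of comparison angles, so $o$ is extremal.

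*Case 2: the unipotent radical $G_u$ is nontrivial.* Put $B=G/G_uH$, a homogeneous space of $G/G_u$. The fibres of $X\to B$ over real points are homogeneous under $G_u$. Since $G_u(\mathbb C)$ has no nontrivial compact subgroup, Lemma 1 shows that each has at most one real component. By (O3),

$$|\pi_0X(\mathbb R)|\le|\pi_0B(\mathbb R)|.$$

The map $X(\mathbb R)\to B(\mathbb R)$ is a submersion, so $K$ has an orbit of codimension at most $c$ in $B(\mathbb R)$. We conclude by (O1) and induction.

*Case 3: $G$ is reductive and $H^\circ$ is not.* Apply (F7) to the unipotent radical of $H$. It gives a proper parabolic $\mathbb R$-subgroup $P\supset H$. The variety $B=G/P$ is complete. Its real locus is connected, since the real points of the big cell form a dense affine space. By (O3),

$$|\pi_0X(\mathbb R)|\le|\pi_0(P/H)(\mathbb R)|,$$

and $(K\cap P)^\circ$ has an orbit of codimension $c$ in $(P/H)(\mathbb R)$. We conclude by (O1) and induction applied to $P$. ∎

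## 6. The rank bound for linear groups

We use two more results.

**(F8)** [Se, §§1.4–1.5, Thm. 1′] Every finite $2$-subgroup of $\mathrm{GL}_n(\mathbb Q)$ is conjugate to a group of signed permutation matrices.

**(F9)** (Borel–Serre, Springer–Steinberg; see [Se, Thm. 3″].) A finite $2$-group of automorphisms of a compact connected Lie group preserves a maximal torus.

For a finite group $\Gamma$, let $\kappa(\Gamma)$ be the number of conjugacy classes of elements $g$ with $g^2=1$.

**Lemma 5.** *If $\Gamma\subset\mathrm{GL}_n(\mathbb Q)$ is a finite $2$-group, then $\kappa(\Gamma)\le2^n$.*

*Proof.* We use induction on $n$. The case $n\le1$ is clear.

Suppose first that $\mathbb Q^n=V_1\oplus V_2$, with $V_1,V_2$ nonzero and invariant. Let $\Gamma_1$ be the image of $\Gamma$ in $\mathrm{GL}(V_1)$, and let $N$ be the kernel. Fix $t\in\Gamma$ with $t^2=1$. Every class of $\Gamma$ lying over the class of $t|_{V_1}$ meets $tN$.

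Restriction to $V_2$ is injective on $tN$. Let $\Gamma_2$ be the image of $\langle t,N\rangle$ in $\mathrm{GL}(V_2)$. Since $\langle t,N\rangle=N\langle g\rangle$ for every $g\in tN$, two elements of $tN$ with $\Gamma_2$-conjugate restrictions are $N$-conjugate. So at most $\kappa(\Gamma_2)\le2^{\dim V_2}$ of the classes being counted lie over the class of $t|_{V_1}$. Hence

$$\kappa(\Gamma)\le\kappa(\Gamma_1)\,2^{\dim V_2}\le2^n.$$

Now suppose that $\Gamma$ is irreducible and $n\ge2$. By (F8), we may assume that it consists of signed permutation matrices. It is then transitive on the coordinate lines. The stabilizer of a line lies in a subgroup $\Gamma_0$ of index $2$. The two orbits of $\Gamma_0$ on the lines give a decomposition $\mathbb Q^n=V_1\oplus V_2$ with $\dim V_j=m=n/2$. The elements outside $\Gamma_0$ swap $V_1$ and $V_2$.

Let $A$ be the image of $\Gamma_0$ in $\mathrm{GL}(V_1)$. It is a $2$-group whose order divides $2^mm!$, so

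$$|A|\le2^{2m-1}=2^{n-1}.$$

Let $I=\{g\in\Gamma_0:g^2=1\}$. An element of $\Gamma_0$ commuting with a given $h\notin\Gamma_0$ is determined by its restriction to $V_1$. So conjugation by $h$ fixes at most $|A|$ elements of $I$. By Burnside's lemma and the reducible case, the number of $\Gamma$-classes in $I$ is at most

$$\tfrac12\kappa(\Gamma_0)+\tfrac12|A|\le2^{n-1}+2^{n-2}.$$

An involution outside $\Gamma_0$ is determined by its restriction $V_1\to V_2$, so there are at most $|A|$ of them. None is central, since its eigenspaces would then be proper invariant subspaces. They therefore form at most $|A|/2\le2^{n-2}$ classes. The total is at most $2^n$. ∎

**Proposition 6.** *If $G$ is connected and linear of rank $r$, then $|\pi_0X(\mathbb R)|\le4^r$. If the stabilizers in $G(\mathbb C)$ are connected, then $|\pi_0X(\mathbb R)|\le2^r$.*

*Proof.* We may assume that $X(\mathbb R)\neq\emptyset$. By (4), it suffices to bound the number of $\widetilde L$-classes of involutions in $\widetilde U\sigma$ lying over $\widehat L$. Such an involution commutes with itself. So its $\widetilde L$-class equals its class under the full preimage of $\widehat L$.

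Let $T_L$ be a maximal torus of $L$. Let $\Sigma\subset\widehat L$ be the preimage of a Sylow $2$-subgroup of the finite group $N_{\widehat L}(T_L)/T_L$. By Lemma 2(1), every involution of $\widehat L$ normalizes a maximal torus of $L$. So it is conjugate into $\Sigma$. Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in $\widetilde U\rtimes\langle\sigma\rangle$. It now suffices to count the $\widetilde\Sigma$-classes of involutions in $\widetilde\Sigma\cap\widetilde U\sigma$.

The finite $2$-group $\Sigma/T_L$ acts on the connected group $Z_U(T_L)$. By (F9), $\Sigma$ normalizes a maximal torus $T'\supset T_L$ of $U$, and $\dim T'=r$. The action on the cocharacter lattice of $T'$ maps $\widetilde\Sigma$ onto a finite $2$-group $\Gamma\subset\mathrm{GL}_r(\mathbb Z)$. By Lemma 5, the images of our involutions lie in at most $2^r$ classes of $\Gamma$.

Fix one of our involutions $d$. Let $\widetilde T'\subset\widetilde U$ be the preimage of $T'$. By (F2), it is a quotient of $\mathfrak t'\simeq\mathbb R^r$. Any other involution of ours with the same image in $\Gamma$ has the form $ad$, where $a$ lies in

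$$A_d=\{a\in\widetilde\Sigma\cap\widetilde T':\ dad^{-1}=a^{-1}\}.$$

For $b\in A_d$ we have $b(ad)b^{-1}=b^2ad$. So at most $|A_d/A_d^2|$ of our classes lie over the class of the image of $d$.

The group $A_d$ is closed in $\widetilde T'$. It is therefore a quotient of a closed subgroup of $\mathbb R^r$, that is, of some $\mathbb R^j\times\mathbb Z^k$ with $k\le r$. Hence $|A_d/A_d^2|\le2^r$, and the total is at most $4^r$.

If the stabilizers are connected, then so is $L$. Choose an involution $\tau\in\widehat L\setminus L$, and take for $T_L$ the centralizer in $L$ of a maximal torus of $L^\tau$. By Lemma 2(2), the argument above works with $\Sigma=T_L\cup T_L\tau$. All our involutions then have the same image in $\Gamma$, which gives the bound $2^r$. ∎

## 7. Proof of Theorem C

Replace $G$ by its quotient that acts faithfully on $X=G/H$. This does not increase $c$ or $r$. It preserves $q$, and connected stabilizers remain connected.

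Now $H$ meets the centre of $G$ trivially. So it embeds in $\mathrm{GL}(\mathfrak g)$ by the adjoint representation, and $H^\circ\subset G_{\rm aff}$. By Chevalley's structure theorem,

$$B=G/G_{\rm aff}H$$

is an abelian variety, and its dimension is $q$. For $B$ the space $\mathfrak a$ has dimension $q$, so Theorem A gives $|\pi_0B(\mathbb R)|\le2^q$.

**The inequalities.** For $b\in B(\mathbb R)$, the fibre $X_b$ is a homogeneous space of $G_{\rm aff}$. Its stabilizers are connected if $H$ is connected. Moreover,

$$K_b^\circ\subset(G_{\rm aff}H)^\circ=G_{\rm aff}.$$

By (O3) and (O1), each nonempty $X_b(\mathbb R)$ has cohomogeneity at most $c$. Propositions 4 and 6, together with (O3), now give the bounds $2^{c+q}$, $2^q4^r$ and $2^{q+r}$.

Every $K$-orbit in $X(\mathbb R)$ maps onto a component of $B(\mathbb R)$, so it has dimension at least $q$. Thus $c+q\le\dim X$.

**The equality case.** Suppose that $|\pi_0X(\mathbb R)|=2^{\dim X}$. Then $c+q=\dim X$, so every $K$-orbit in $X(\mathbb R)$ has dimension $q$ and meets each fibre $X_b$ in a discrete set. Hence $(K\cap G_{\rm aff})^\circ$ fixes $X(\mathbb R)$ pointwise. Since $X(\mathbb R)$ is Zariski dense, this group is trivial.

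The subgroup $G_{\rm aff}$ is normal, and every circle subgroup of $G(\mathbb R)$ is conjugate into $K$. So $G_{\rm aff}(\mathbb R)$ contains no circle, and a Levi subgroup of $G_{\rm aff}$ is a split torus.

If the unipotent radical $G_u$ of $G_{\rm aff}$ were nontrivial, then $G/G_uH$ would have smaller dimension than $X$. By the argument in Case 2 of Proposition 4, it would have at least as many real components. This contradicts the inequality just proved. Therefore $G$ is semiabelian, and in particular commutative. So $H=1$ and $X\simeq G$.

**Sharpness.** Take the product of $\mathbb G_m^r$ with $q$ elliptic curves, each having two real components, and let it act on itself. Here $c=r$, and there are $2^{r+q}$ real components.

Next let $G=SO(r+1,r)$, which has rank $r$. Let $X$ be the variety of ordered decompositions of its standard quadratic space into $2r+1$ mutually orthogonal non-isotropic lines. This is a homogeneous space of $G$. For a real decomposition, record the positions of the $r$ negative lines. This invariant is locally constant and takes all $\binom{2r+1}{r}$ possible values. Multiplying $G$ and $X$ by the same $q$ elliptic curves gives the example in part 3. Finally, the standard inequality $\binom{2n}{n}\ge4^n/(2\sqrt n)$ gives

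$$\binom{2r+1}{r}=\frac12\binom{2r+2}{r+1}\ge\frac{4^r}{\sqrt{r+1}}.$$

∎
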